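\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\title[Non-convex entire translators]{A short construction of non-convex entire translating graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of D\'avila, del Pino and Wei: for every $N\ge8$ the equation
\[
\operatorname{div}\left(\frac{\nabla G}{\sqrt{1+|\nabla G|^2}}\right)=\frac1{\sqrt{1+|\nabla G|^2}}\qquad\text{in }\R^N
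\]
has a one-parameter family of solutions whose graphs are mean-convex but not convex. The graphs we obtain are pairwise non-congruent.

The proof uses neither the Bombieri--De Giorgi--Giusti minimal graph nor an asymptotic expansion. We solve the Dirichlet problem on large balls, with a multiple of the quadratic form defining Simons' cone as boundary value, and choose the multiple by the intermediate value theorem. One improvement-of-flatness estimate, proved by comparison, shows that these solutions have an entire non-convex limit.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of the main result}\label{sec:intro}

The graph of a function $G$ on $\R^N$ moves upward with unit speed under mean curvature flow exactly when
\begin{equation}\label{translator}
\operatorname{div}\left(\frac{\nabla G}{\sqrt{1+|\nabla G|^2}}\right)=\frac1{\sqrt{1+|\nabla G|^2}}.
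\end{equation}
The left-hand side is the mean curvature, so all such graphs are mean-convex. The Bernstein problem for \eqref{translator} asks whether entire solutions must be convex.

For $N=2$ they are, by a theorem of Spruck and Xiao \cite{SX}. Wang \cite{Wang} showed that convex entire solutions are rotationally symmetric when $N=2$, and need not be when $N\ge3$. In high dimensions the answer is negative. The following result was announced by del Pino and Wei \cite{Milan} and is the main theorem of D\'avila, del Pino and Wei \cite{DPW}.

\begin{theorem}\label{mainthm}
Let $N\ge8$. There is a family $\{G^\alpha\}_{0<\alpha<\alpha_0}$ of smooth solutions of \eqref{translator} on all of $\R^N$ whose graphs are mean-convex but not convex. No two of these graphs are congruent.
\end{theorem}

The proof in \cite{DPW}, the only earlier one we know, perturbs the entire minimal graph of Bombieri, De Giorgi and Giusti \cite{BDG}. The solution is trapped between two global barriers whose distance tends to zero at infinity, so every growing term of its expansion has to be found first. This takes several outer corrections, a transition layer, refined asymptotics of the minimal graph and a weighted theory of its Jacobi operator. Our proof needs none of these. In exchange, it does not recover the asymptotic comparison with the minimal graph that \cite{DPW} gives in addition to the theorem. As in \cite{DPW}, continuous dependence on the parameter is not asserted.

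We now outline the argument. It suffices to treat $N=8$. Write
\[
x=(x',x'')\in\R^4\times\R^4,\qquad r=|x|,\qquad q=|x'|^2-|x''|^2,
\]
so that Simons' cone is $\{q=0\}$, and let $z$ be the height. We compare a solution with hypersurfaces of the form $q=\Psi(r,z)$. At a point of contact, $\Psi$ satisfies a \emph{linear} differential inequality whose coefficients depend on the solution only through its unit normal. Moreover, $r^{-3/2}$ is a strict supersolution and $1+r^2$ a strict subsolution whatever that normal is. These two functions control the solution even where it is far from the cone. Close to the cone, $W=r\Psi$ approximately solves the radial heat equation of $\R^3$, with time $-z$.

We do not try to describe the solution globally. We show only that if $G$ is nearly a steep affine function of $q$ on a large sphere, then the same holds on a sphere smaller by a fixed factor. The two coefficients of the affine function are chosen anew at each scale, which replaces the expansion of \cite{DPW}. The slope may drift by a bounded factor at each step. We compensate by adjusting the boundary value until the slope at the innermost scale is the prescribed one.

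Several of these ideas come from earlier work. The heat equation near the cone is identified in \cite{DPW}, and the linearized flow on Simons' cone was analyzed by Vel\'azquez \cite{Vel}. The plan of normalizing solutions of Dirichlet problems in the interior, and of using Jacobi fields on a cylinder over a cone to prove that the limit is entire, goes back to Simon's construction of minimal graphs \cite{Simon}. Continuity arguments that prescribe the shape of a translator appear in \cite{Wang,HIMW}. Improvement of flatness by comparison follows Savin \cite{Savin}. Barriers whose exponent lies between those of the two radial Jacobi fields of a cone are used in the non-concentration estimates of Sz\'ekelyhidi \cite{Sz} and Edelen--Sz\'ekelyhidi \cite{ES}, and explicit comparison functions built from $q$ and $r$ occur in \cite{BDG,DP}. No result of these papers is used below. We rely only on textbook elliptic and parabolic theory \cite{GT,Lieb} and on the interior gradient estimate for graphs, stated in \eqref{gradient}.

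Section~\ref{sec:barriers} contains the contact inequality and the barriers, and Section~\ref{sec:flat} the improvement of flatness. Theorem~\ref{mainthm} is proved in Section~\ref{sec:existence}. Two routine existence lemmas are verified in Appendix~\ref{app}.

\section{The rescaled equation and barriers near Simons' cone}\label{sec:barriers}

\subsection{Parabolic rescaling}

Throughout, $B_R$ is the open ball of $\R^8$ with center $0$ and radius $R$, and \emph{invariant} means $O(4)\times O(4)$-invariant. For each $s\in[-1,1]$ fix a unit vector $\omega_s$ with $q(\omega_s)=s$. An invariant function is determined by its values at the points $r\omega_s$.

Equation \eqref{translator} is the case $\eps=1$ of
\begin{equation}\label{Eeps}
\cL_FF=1,\qquad\text{where}\quad
\cL_F\phi:=\Delta\phi-\frac{D^2\phi(\nabla F,\nabla F)}{\eps^2+|\nabla F|^2}.
\end{equation}
If $F$ solves \eqref{Eeps}, then
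\[
F_\rho(x):=\rho^{-2}\bigl(F(\rho x)-F(\rho\omega_0)\bigr)
\]
solves \eqref{Eeps} with $\eps/\rho$ in place of $\eps$. Note that $F_\rho(\omega_0)=0$ and $(F_\rho)_\theta=F_{\rho\theta}$.

\subsection{The contact inequality}

For a unit vector $n=(n_0,n_1,n_2)\in\R^3$, define a linear operator on functions $\Psi(r,z)$ by
\begin{equation}\label{Tdef}
\begin{split}
\cT_n\Psi:={}&\Psi_z+(1-n_1^2)\Psi_{rr}+\frac{7-3n_2^2}{r}\Psi_r+\frac{2(1-n_0^2)}{r^2}\Psi\\
&+2\eps n_0n_1\Psi_{rz}+\eps^2(1-n_0^2)\Psi_{zz}.
\end{split}
\end{equation}

\begin{lemma}[Contact inequality]\label{contact}
Let $F$ be an invariant solution of \eqref{Eeps} in $B_1$, with $0<\eps\le1$, and let $\Psi(r,z)$ be smooth for $0<r<1$. Suppose that $q-\Psi(r,F)$ vanishes at $x_0\in B_1\setminus\{0\}$ and has a local maximum (respectively, minimum) there. Then there is a unit vector $n$ such that, at $(r,z)=(|x_0|,F(x_0))$,
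\[
\cT_n\Psi\ge0\qquad(\text{respectively, }\cT_n\Psi\le0)
\]
and
\begin{equation}\label{tilt}
4\bigl(r^2-r^{-2}\Psi^2\bigr)(1-n_2^2)\le\Psi_z^2+\bigl(2r^{-1}\Psi-\Psi_r\bigr)^2.
\end{equation}
The same holds with $-q$ in place of $q$.
\end{lemma}

\begin{proof}
Write $x_0=r(\cos\varphi\,\xi',\sin\varphi\,\xi'')$ with unit vectors $\xi',\xi''\in\R^4$, and put
\[
f_1=x_0/r,\qquad f_2=(\sin\varphi\,\xi',-\cos\varphi\,\xi''),\qquad \sigma=\cos2\varphi,\qquad\kappa=\sin2\varphi.
\]
At $x_0$ we have $\sigma=q/r^2=\Psi/r^2$ and
\[
\nabla q=2r(\sigma f_1+\kappa f_2),\qquad
\bigl(D^2q(f_i,f_j)\bigr)=2\begin{pmatrix}\sigma&\kappa\\ \kappa&-\sigma\end{pmatrix},\qquad\Delta q=0.
\]
By invariance, $\nabla F(x_0)$ lies in the span of the orthonormal vectors $f_1,f_2$. Let $S=(\eps^2+|\nabla F(x_0)|^2)^{1/2}$, and define $n$ by $\eps=Sn_0$ and $\nabla F(x_0)=S(n_1f_1+n_2f_2)$. Since $x_0$ is a critical point of $q-\Psi(r,F)$,
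\[
S\Psi_z\,n=(\eps\Psi_z,\ 2r\sigma-\Psi_r,\ 2r\kappa).
\]
Hence
\begin{equation}\label{critical}
2r\kappa\,n_0=\eps\Psi_z\,n_2,\qquad 2r\kappa\,n_1=(2r\sigma-\Psi_r)\,n_2.
\end{equation}
Squaring and adding gives \eqref{tilt}. The second identity in \eqref{critical} also gives
\[
\cL_Fq=-2\sigma(n_1^2-n_2^2)-4\kappa n_1n_2=-\frac{2(1-n_0^2)}{r^2}\Psi+\frac{2n_2^2}{r}\Psi_r.
\]
The coefficient matrix $M=I-S^{-2}\nabla F\otimes\nabla F$ of $\cL_F$ satisfies
\[
M(f_1,f_1)=1-n_1^2,\qquad M(f_1,\nabla F)=\eps n_0n_1,\qquad M(\nabla F,\nabla F)=\eps^2(1-n_0^2).
\]
Since $\cL_Fr=(7-n_2^2)/r$ and $\cL_FF=1$, the chain rule yields
\[
\cL_F[\Psi(r,F)]=\Psi_z+\frac{7-n_2^2}{r}\Psi_r+(1-n_1^2)\Psi_{rr}+2\eps n_0n_1\Psi_{rz}+\eps^2(1-n_0^2)\Psi_{zz}.
\]
Thus $\cL_F[q-\Psi(r,F)]=-\cT_n\Psi$ at $x_0$, and the sign of $\cT_n\Psi$ follows from ellipticity. For the last assertion, interchange the two factors $\R^4$.
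\end{proof}

\subsection{Barriers valid for every normal}

We use the slowly varying weight
\[
m(z):=10^4+z^2.
\]

\begin{lemma}[Barriers]\label{barriers}
Let $0<r\le1$ and $0<\eps\le\frac12$. For every unit vector $n$ and every smooth $h=h(z)\ge0$,
\begin{align}
\cT_n(1+r^2)&\ge12,\label{sub}\\
\cT_n(r^{-3/2}h)&\le-\tfrac14r^{-7/2}h+2r^{-5/2}|h'|+r^{-3/2}|h''|,\label{superh}\\
\cT_n(r^{-3/2}m^i)&\le-\tfrac18r^{-7/2}m^i\qquad(i=1,2).\label{superm}
\end{align}
\end{lemma}

\begin{proof}
Because $|n|=1$,
\[
\cT_nr^\beta=\bigl[n_0^2\,\beta(\beta+6)+n_1^2\,(7\beta+2)+n_2^2\,(\beta+1)(\beta+2)\bigr]r^{\beta-2}.
\]
The bracket is at least $0$ for $\beta=0$, at least $12$ for $\beta=2$, and at most $-\frac14$ for $\beta=-\frac32$. Together with $2|n_0n_1|\le1$, this gives \eqref{sub} and \eqref{superh}. For $h=m$ and $h=m^2$ we have $|h'|,|h''|\le h/50$, so \eqref{superm} follows from \eqref{superh}.
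\end{proof}

\begin{remark}
The dimension enters here. In $\R^d\times\R^d$ the coefficient of $n_2^2$ would be $\beta^2+(2d-5)\beta+2$, which is negative for some $\beta<0$ only if $d\ge4$.
\end{remark}

\section{Flat solutions and improvement of flatness}\label{sec:flat}

\subsection{Flat solutions}

Let $\eta\in(0,\frac18]$ be a constant, to be fixed in \eqref{etachoice}, and let $a>0$. An invariant solution $F\in C^2(\overline B_1)$ of \eqref{Eeps}, with $0<\eps\le\frac12$, is called \emph{$a$-flat} if
\begin{enumerate}
\item[(F1)] $F(\omega_0)=0$, and $s\mapsto F(r\omega_s)$ is strictly increasing for each $r\in(0,1]$;
\item[(F2)] $|q/a-F|\le\eta(1+F^2)$ on $\partial B_1$.
\end{enumerate}
On $\partial B_1$ the functions $F$ and $q$ then have the same sign, and
\begin{equation}\label{onsphere}
|q|\le a(1+F^2),\qquad\qquad |q|>a/2\ \text{ wherever }|F|\ge1.
\end{equation}
Indeed, the first inequality is immediate from (F2). The second follows from (F2) where $|F|=1$, and then from (F1) where $|F|>1$.

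The next lemma carries this boundary information into the ball.

\begin{lemma}[Interior bounds]\label{interior}
There is an absolute constant $K$, independent of $\eta$, such that every $a$-flat $F$ satisfies
\begin{align}
r^{3/2}|q|&\le a\,m(F)&&\text{in }\overline B_1,\label{rough}\\
|F|&\le K&&\text{in }\overline B_1\cap\{|q|\le a/4\}.\label{height}
\end{align}
\end{lemma}

\begin{proof}
Let $\mu>0$ be the maximum of $r^{3/2}|q|/m(F)$ on $\overline B_1$. If it were attained in $B_1$, necessarily away from the origin, Lemma~\ref{contact} with $\Psi=\mu r^{-3/2}m$ would contradict \eqref{superm}. So it is attained on $\partial B_1$, and $\mu\le a$ by \eqref{onsphere}. This proves \eqref{rough}.

For \eqref{height}, put $p=\frac14(1+r^2)-q/a$ and
\[
\lambda=\max_{\overline B_1\cap\{p\ge0\}}\bigl(F+100\,r^{3/8}p^{1/4}\bigr).
\]
Let $x_0$ be a maximum point. It is not the origin, because $F$ is Lipschitz and $p(0)>0$. Suppose that $x_0\in B_1$, and let $\zeta(z)=(\lambda-z)/100$. Then $p\le r^{-3/2}\zeta(F)^4$ in $B_1\setminus\{0\}$, trivially so where $p<0$, with equality at $x_0$. In other words $q-\Psi(r,F)$ attains the minimum value zero at $x_0$, where
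\[
\Psi=a\bigl(\tfrac14(1+r^2)-r^{-3/2}\zeta^4\bigr).
\]
But with $Y=r^{-7/8}|\zeta|$, inequalities \eqref{sub} and \eqref{superh} give, for every $n$,
\[
a^{-1}\cT_n\Psi\ge3+\tfrac14Y^4-\tfrac1{10}(Y^3+Y^2)>0,
\]
contrary to Lemma~\ref{contact}. Hence $x_0\in\partial B_1$, and $p(x_0)\ge0$ means that $q(x_0)\le a/2$. By \eqref{onsphere}, $F<1$ and $p\le2+F^2$ at $x_0$. Therefore
\[
\lambda\le K:=\sup_{z\le1}\bigl(z+100(2+z^2)^{1/4}\bigr)<\infty,
\]
and $F\le K$ wherever $q\le a/4$. The bound $F\ge-K$ wherever $q\ge-a/4$ is obtained by replacing $(q,F)$ with $(-q,-F)$ in the definitions of $p$ and $\lambda$. Then $\zeta(z)=(\lambda+z)/100$, and the argument is unchanged, since \eqref{superh} does not involve the sign of $h'$.
\end{proof}

\subsection{The linear problem}

When $n=(0,0,1)$ and $\eps=0$, the operator \eqref{Tdef} becomes $\cT_*=\partial_z+\partial_{rr}+\frac4r\partial_r+\frac2{r^2}$, and
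\begin{equation}\label{conjugation}
\cT_*(r^{-1}W)=r^{-1}\Bigl(W_z+W_{rr}+\frac2rW_r\Bigr).
\end{equation}
We need the following standard fact about this heat operator. It is proved in Appendix~\ref{app} by solving with mollified boundary values.

\begin{lemma}[Caloric extension]\label{caloric}
Let $g:\R\to\R$ be continuous and increasing, with $|g(z)-z|\le\eta(1+z^2)$, and let $0<\delta\le1$. There is a smooth function $W$ on $[0,1]\times\R$ with $W_z+W_{rr}+\frac2rW_r=0$ such that
\begin{enumerate}
\item[(i)] $W(1,z-\delta)\le g(z)\le W(1,z+\delta)$ for all $z$;
\item[(ii)] $W$ and its derivatives of order at most two are bounded in absolute value by $C_\delta\,m(z)$;
\item[(iii)] $|W_z-1|+|W_{zz}|\le C_0\eta$ for $r\le\frac12$ and $|z|\le K+2$.
\end{enumerate}
Here $C_\delta$ depends only on $\delta$, and $C_0$ is an absolute constant.
\end{lemma}

From now on we fix
\begin{equation}\label{etachoice}
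\eta=\min\Bigl\{\frac18,\frac1{2C_0}\Bigr\}.
\end{equation}

\subsection{Passing to the next scale}

\begin{proposition}[Improvement of flatness]\label{improve}
There are absolute constants $\theta\in(0,\frac1{10}]$ and $\eps_0\in(0,\theta/2]$ with the following property. If $F$ is $a$-flat and $a,\eps\le\eps_0$, then $F_\theta$ is $a'$-flat for some $a'$ with
\[
\frac a{2\theta}\le a'\le\frac{2a}\theta.
\]
\end{proposition}

\begin{proof}
Let $\theta\in(0,\frac1{10}]$, to be chosen in Step~2, and put $\delta=\theta^4$. By (F1), on $\partial B_1$ we can write $q/a=g(F)$, where $g$ is continuous and increasing on a compact interval containing $0$. Extend $g$ continuously to $\R$ with slope one. By (F2), $|g(z)-z|\le\eta(1+z^2)$ for all $z$. Let $W$ be given by Lemma~\ref{caloric}.

\smallskip
\noindent\emph{1. Comparison with $W$.}
We claim that if $\eps_0\le\theta/2$ is small enough, depending only on $\theta$, then in $\overline B_1\setminus\{0\}$
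\begin{equation}\label{trap}
W(r,F-\delta)-\delta r^{-1/2}m(F)^2\le\frac{rq}a\le W(r,F+\delta)+\delta r^{-1/2}m(F)^2.
\end{equation}
Suppose that the upper bound fails. Then
\[
\mu:=\max_{\overline B_1}\frac{r^{1/2}\bigl(rq/a-W(r,F+\delta)\bigr)}{m(F)^2}>\delta.
\]
The quotient vanishes at the origin and, by (i), is nonpositive on $\partial B_1$. So Lemma~\ref{contact} applies at a maximum point, with
\[
\Psi=a\bigl(r^{-1}W(r,z+\delta)+\mu r^{-3/2}m(z)^2\bigr).
\]
We evaluate everything at the corresponding point $(r,z)$, and write $C_\delta$ for constants depending only on $\delta$. By \eqref{conjugation}, $\cT_*$ annihilates the first term of $\Psi$. Moreover
\[
\cT_n-\cT_*=-n_1^2\partial_{rr}+\frac{3(1-n_2^2)}r\partial_r-\frac{2n_0^2}{r^2}+2\eps n_0n_1\partial_{rz}+\eps^2(1-n_0^2)\partial_{zz}.
\]
Using (ii) for the first term of $\Psi$ and \eqref{superm} for the second, we obtain
\[
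0\le a^{-1}\cT_n\Psi\le C_\delta(1-n_2^2+\eps)\,r^{-3}m-\tfrac18\mu r^{-7/2}m^2,
\]
that is,
\begin{equation}\label{key}
\mu\,m\,r^{-1/2}\le C_\delta(1-n_2^2+\eps).
\end{equation}
Since $\mu>\delta$, $m\ge1$ and $r\le1$, this shows first that $\mu$, $m$ and $1/r$ are all at most $C_\delta$. Consequently $|\Psi|+|\Psi_r|+|\Psi_z|\le C_\delta a$. For small $\eps_0$, inequality \eqref{tilt} then gives $1-n_2^2\le C_\delta a^2$. Returning to \eqref{key}, we find $\delta\le C_\delta(a^2+\eps)$, which is false when $\eps_0$ is small. The lower bound in \eqref{trap} follows in the same way, with $-q$ and $-W(r,z-\delta)$ in place of $q$ and $W(r,z+\delta)$.

\smallskip
\noindent\emph{2. The new affine approximation.}
In this step $C$ and $C_1$ are absolute constants, independent of $\theta$. Let $c=F(\theta\omega_0)$ and $b=W_z(\theta,c)$. By \eqref{height}, $|c|\le K$, and so $\frac12\le b\le\frac32$ by (iii) and \eqref{etachoice}. We claim that
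\begin{equation}\label{taylor}
\Bigl|\frac{\theta q}a-b(F-c)\Bigr|\le C_1\theta^{-1/2}\bigl(\delta+(F-c)^2\bigr)\qquad\text{on }\partial B_\theta.
\end{equation}
At points of $\partial B_\theta$ where $|F-c|\le1$, \eqref{trap} and (iii) give
\[
|\theta q/a-W(\theta,F)|\le C\delta\theta^{-1/2}.
\]
At $\theta\omega_0$ this reads $|W(\theta,c)|\le C\delta\theta^{-1/2}$. Taylor's formula for $W(\theta,\cdot)$ at $c$, with (iii), now gives \eqref{taylor} at these points. Where $|F-c|\ge1$, both terms on the left of \eqref{taylor} are bounded separately, since \eqref{rough} gives
\[
|\theta q/a|\le\theta^{-1/2}m(F)\le C\theta^{-1/2}(F-c)^2.
\]

Evaluate \eqref{taylor} at $\theta x$, with $x\in\partial B_1$, and divide by $b\theta^2$. Since $\delta=\theta^4$, we get
\[
\Bigl|\frac q{a'}-F_\theta\Bigr|\le2C_1\theta^{3/2}(1+F_\theta^2)\quad\text{on }\partial B_1,\qquad a':=\frac{ab}\theta.
\]
Fix $\theta$ so that $2C_1\theta^{3/2}\le\eta$, and then $\eps_0$ as in Step~1. Then $F_\theta$ satisfies (F2) with $a'$ in place of $a$. It inherits (F1), and it solves \eqref{Eeps} with parameter $\eps/\theta\le\frac12$.
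\end{proof}

\section{Existence of entire translators and non-convexity}\label{sec:existence}

\subsection{Choice of the boundary value}

We start from the following classical fact, whose proof is recalled in Appendix~\ref{app}.

\begin{lemma}[Dirichlet problem]\label{dirichlet}
For $R,A>0$, equation \eqref{translator} has a unique solution $G\in C^2(\overline B_R)\cap C^\infty(B_R)$ with $G=q/A$ on $\partial B_R$. It is invariant and depends continuously on $A$ in the uniform norm, and $s\mapsto G(r\omega_s)$ is strictly increasing for each $r\in(0,R]$.
\end{lemma}

Set
\[
\rho_j=\eps_0^{-1}\theta^{-j}\quad(j\ge0),\qquad\alpha_0=\tfrac12\min\bigl\{\eps_0,(1+K^2)^{-1}\bigr\}.
\]

\begin{proposition}[Normalized solutions on balls]\label{shooting}
Let $0<\alpha<\alpha_0$ and $k\ge1$. There is $A>0$ such that the solution $G$ of Lemma~\ref{dirichlet} in $B_{\rho_k}$ satisfies $G_{\rho_0}(\omega_\alpha)=1$, and for $0\le j\le k$ the function $G_{\rho_j}$ is $a_j$-flat with
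\[
(\theta/2)^j\,\alpha/2\le a_j\le2\alpha.
\]
\end{proposition}

\begin{proof}
By \eqref{onsphere}, every $a$-flat $F$ satisfies
\begin{equation}\label{dichotomy}
F(\omega_\alpha)\ge1\ \Longrightarrow\ a<2\alpha,\qquad\qquad
F(\omega_\alpha)\le1\ \Longrightarrow\ a\ge\alpha/2.
\end{equation}
For any $A>0$, the function $G_{\rho_j}$ solves \eqref{Eeps} with $\eps=1/\rho_j\le\eps_0$, and $G_{\rho_{j-1}}=(G_{\rho_j})_\theta$. Also $G_{\rho_k}=q/A$ on $\partial B_1$, so $G_{\rho_k}$ is $A$-flat. Consider the continuous function
\[
\gamma(A)=\min_{0\le j\le k}G_{\rho_j}(\omega_\alpha).
\]
Taking $j=k$ shows that $\gamma(\alpha)\le1$. If instead $(2/\theta)^kA<\alpha/2$, then Proposition~\ref{improve} can be applied $k$ times, and each $G_{\rho_j}$ is $a_j$-flat with $a_j<\alpha/2$. In that case $\gamma(A)>1$ by \eqref{dichotomy}. Hence we can fix $A$ with $\gamma(A)=1$.

For this $A$ we argue by downward induction, starting from $a_k=A$. If $G_{\rho_j}$ is $a_j$-flat, then $G_{\rho_j}(\omega_\alpha)\ge1$ and \eqref{dichotomy} give $a_j<2\alpha<\eps_0$. If $j\ge1$, Proposition~\ref{improve} then shows that $G_{\rho_{j-1}}$ is $a_{j-1}$-flat, with
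\begin{equation}\label{ratio}
\frac{a_j}{2\theta}\le a_{j-1}\le\frac{2a_j}\theta.
\end{equation}
Thus $G_{\rho_j}$ is $a_j$-flat, with $a_j<2\alpha$, for every $0\le j\le k$.

Let $j$ be an index with $G_{\rho_j}(\omega_\alpha)=1$. Then $a_j\ge\alpha/2$ by \eqref{dichotomy}. If $j\ge1$, then \eqref{ratio} would give $a_{j-1}\ge\alpha/(4\theta)>2\alpha$. So $j=0$ and $a_0\ge\alpha/2$, and the remaining lower bounds follow from \eqref{ratio}.
\end{proof}

\subsection{Passage to the limit}

We use the interior gradient estimate in the following form. If $G$ solves \eqref{translator} in a ball $B_5(x)\subset\R^8$, then
\begin{equation}\label{gradient}
|\nabla G(x)|\le\exp\Bigl(C\bigl(1+\sup\nolimits_{B_5(x)}|G|\bigr)^2\Bigr),
\end{equation}
with $C$ absolute. This is \cite[Theorem~1]{CM} applied to the graphical mean curvature flow $G+t$. By \eqref{gradient} and the interior H\"older and Schauder estimates \cite[Chapters~6 and~13]{GT}, a locally uniformly bounded sequence of solutions has a subsequence converging in $C^\infty_{\rm loc}$.

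Fix $\alpha\in(0,\alpha_0)$. Let $G^{(k)}$ be the solution of Proposition~\ref{shooting}, minus its value at the origin. This subtraction does not change the rescaled functions. Since $|q|\le r^2$, estimate \eqref{height} gives $|G^{(k)}_{\rho_j}|\le K$ for $r\le\sqrt{a_j}/2$. Scaling back, for all $k\ge j\ge1$,
\[
|G^{(k)}|\le2K\rho_j^2\quad\text{in }B_{R_j},\qquad R_j:=\rho_0\sqrt{\alpha/8}\,(2\theta)^{-j/2}.
\]
These bounds do not depend on $k$, and $R_j\to\infty$. A subsequence of $G^{(k)}$ therefore converges in $C^\infty_{\rm loc}(\R^8)$ to an entire invariant solution $G^\alpha$ of \eqref{translator}, with
\begin{equation}\label{normalization}
G^\alpha(0)=0,\qquad G^\alpha(\rho_0\omega_\alpha)-G^\alpha(\rho_0\omega_0)=\rho_0^2.
\end{equation}

\subsection{Non-convexity}

Let $F=G^\alpha_{\rho_0}$. Passing to the limit in (F1), \eqref{onsphere} and \eqref{height}, and using $a_0\le2\alpha$, we obtain
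\[
|F(0)|\le K,\qquad\pm F(\omega_{\pm1})\ge\Bigl(\frac1{2\alpha}-1\Bigr)^{1/2}>K.
\]
Consequently
\begin{equation}\label{saddle}
G^\alpha(\rho_0\omega_{-1})<G^\alpha(0)<G^\alpha(\rho_0\omega_1).
\end{equation}
Since $G^\alpha$ is even, it is neither convex nor concave. Its graph is mean-convex by \eqref{translator}. For $N\ge8$, the function $\widetilde G^\alpha(x,y)=G^\alpha(x)$ on $\R^8\times\R^{N-8}$ solves \eqref{translator} and has the same properties.

\subsection{The graphs are pairwise non-congruent}

The function $Z=x_5\partial_1G^\alpha-x_1\partial_5G^\alpha$ solves the linearized equation. It is nonnegative in $\{x_1>0,\,x_5>0\}$, as a limit of the corresponding functions in the proof of Lemma~\ref{dirichlet}. By \eqref{saddle} it does not vanish identically there, so it is positive by the strong maximum principle. Thus $s\mapsto G^\alpha(\rho_0\omega_s)$ is strictly increasing. A continuous increasing function of $q$ on $\partial B_{\rho_0}$ is determined by its distribution with respect to surface measure. By \eqref{normalization}, the distribution of $G^\alpha$ on this sphere therefore determines $\alpha$. In particular,
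\begin{equation}\label{distinct}
G^{\alpha'}=G^\alpha\circ P\ \text{ for some }P\in O(8)\quad\Longrightarrow\quad\alpha'=\alpha.
\end{equation}

Suppose now that an isometry of $\R^{N+1}$ maps the graph of $\widetilde G^{\alpha'}$ onto that of $\widetilde G^\alpha$. The mean curvature vector of either graph is the normal component of $e_{N+1}$. It has length one only where it equals $e_{N+1}$, and this happens at the origin. So the linear part of the isometry fixes $e_{N+1}$, and
\[
\widetilde G^{\alpha'}(X)=\widetilde G^\alpha(QX+v)+c,\qquad Q\in O(N),\ v\in\R^N,\ c\in\R.
\]
Both functions are even, so $2v$ is a period of $\widetilde G^\alpha$. The periods of $G^\alpha$ form an invariant subgroup of $\R^8$. If it were nontrivial it would contain one of the factors $\R^4$, contrary to \eqref{saddle}. Hence both $\widetilde G^\alpha$ and $\widetilde G^{\alpha'}$ have period group $\{0\}\times\R^{N-8}$. This subspace therefore contains $v$ and is preserved by $Q$. It follows that $c=0$ and that $Q$ preserves $\R^8\times\{0\}$, and \eqref{distinct} gives $\alpha'=\alpha$. Theorem~\ref{mainthm} is proved.\qed

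\appendix
\section{Two standard boundary value problems}\label{app}

\begin{proof}[Proof of Lemma~\ref{caloric}]
Let $g_\delta$ be the convolution of $g$ with a standard even, nonnegative mollifier supported in $[-\delta,\delta]$. Then
\[
g_\delta(z-\delta)\le g(z)\le g_\delta(z+\delta),\qquad|g_\delta(z)-z|\le\eta\,m(z),\qquad|g_\delta^{(l)}|\le C_{l,\delta}\,m\quad(l\ge0),
\]
the first by monotonicity. Let $\mathbb B$ be the unit ball of $\R^3$, with radial variable $r$. For $T>0$ solve $V_z+\Delta V=0$ in $\mathbb B\times(-\infty,T)$, with lateral values $g_\delta(z)-z$ and the constant value $g_\delta(T)-T$ at $z=T$. This is the Dirichlet problem for the heat equation with time $-z$, and its solution is radial. Since
\[
(\partial_z+\Delta)\bigl((2-r^2)m\bigr)=(2-r^2)m'-6m<0,
\]
the maximum principle gives $|V|\le\eta(2-r^2)m$. The weight $m$ varies by a bounded factor on unit intervals. Schauder estimates up to the lateral boundary \cite[Chapter~IV]{Lieb} therefore bound the derivatives of $V$ of order $l$ by $C_{l,\delta}\,m(z)$ for $z\le T-1$.

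Let $T\to\infty$ along a subsequence, and set $W=V+z+(1-r^2)/6$. Then $W$ solves the equation and $W(1,z)=g_\delta(z)$, so (i) and (ii) hold. Finally, (iii) follows from $|V|\le2\eta m$ and the interior estimates for the heat equation, which do not involve $\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{dirichlet}]
Take $\eps=1$ in \eqref{Eeps}. By the Leray--Schauder existence theorem \cite[Theorem~13.8]{GT}, a solution in $C^{2,1/2}(\overline B_R)$ exists provided all solutions in this class of
\[
\cL_GG=\tau\ \text{ in }B_R,\qquad G=\tau q/A\ \text{ on }\partial B_R,\qquad0\le\tau\le1,
\]
obey a common $C^1$ bound. Such solutions are smooth in $B_R$. Since $|\cL_Gq|\le2$ and $\cL_Gr^2\ge14$, the maximum principle gives
\[
|G-\tau q/A|\le(1+A^{-1})(R^2-r^2).
\]
This bounds $G$ in $B_R$ and $\nabla G$ on $\partial B_R$. Each $\partial_iG$ solves the linearized equation, which has no zeroth-order term, so $\nabla G$ is bounded in $B_R$ as well.

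The difference of two solutions of \eqref{translator} also solves a linear elliptic equation without zeroth-order term, and so attains its extrema on $\partial B_R$. This gives uniqueness, hence invariance, and continuity in $A$.

Because \eqref{translator} is invariant under rotations, $Z=x_5\partial_1G-x_1\partial_5G$ solves the linearized equation. It vanishes where $x_1=0$ or $x_5=0$, since $G$ is even in each variable. On $\partial B_R$ it is a tangential derivative and equals $4x_1x_5/A$. By the strong maximum principle, $Z>0$ in $\overline B_R\cap\{x_1>0,\,x_5>0\}$. Along the arc $r(\sin\varphi\,e_1+\cos\varphi\,e_5)$, $0<\varphi<\pi/2$, we have $dG/d\varphi=Z>0$, while $q=-r^2\cos2\varphi$ increases from $-r^2$ to $r^2$. This proves the monotonicity.
\end{proof}

\end{document}
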